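\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fB}{\mathfrak{B}}
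\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\wt}{\widetilde}
\newcommand{\lra}{\longrightarrow}

\title[Birationality of moduli spaces of chains]{On the birationality of
moduli spaces of holomorphic chains over compact Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\'Alvarez-C\'onsul, Garc\'{\i}a-Prada and Schmitt found a region of
stability parameters in which wall-crossing preserves the birational type
of the moduli space of holomorphic chains. We give a short algebraic proof
of their theorem, including the lower bound $g-1$ for the codimension of
the flip loci. The central estimate, previously derived from the vortex
equations, is obtained by twisting a stable chain with line bundles of
degree zero and applying Schur's lemma. This estimate is thereby proved in
every characteristic.
\end{abstract}

\maketitle
\tableofcontents

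\section{Introduction}

Fix a compact Riemann surface $X$ whose genus $g$ is at least two. By a
holomorphic $(n+1)$-chain one means a diagram
\[
C\colon E_n\stackrel{\phi_n}{\lra}E_{n-1}\stackrel{\phi_{n-1}}{\lra}
\cdots\stackrel{\phi_1}{\lra}E_0
\]
of vector bundles on $X$. Its type $t$ is the list of the ranks and degrees
of the $E_i$. Each $\alpha\in\R^{n+1}$ determines a stability condition
\cite{AG} and a moduli space $\cM^s_\alpha(t)$ of stable chains \cite{Sch},
which can change only when $\alpha$ meets a wall. Extending the work of
Bradlow, Garc\'{\i}a-Prada and Gothen \cite{BGG} on the case $n=1$,
\'Alvarez-C\'onsul, Garc\'{\i}a-Prada and Schmitt proved that the spaces on
the two sides of a wall are birationally equivalent if the wall is crossed
within $\wt R(t)\cap R_{2g-2}$ \cite[Theorem~4.20]{AGS}. Here $R_{2g-2}$ is
given by the inequalities $\alpha_i-\alpha_{i-1}\geq 2g-2$, and $\wt R(t)$
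by a condition of linear algebra (Definition~\ref{def:region}).

The difficult step is to show that, for polystable chains of equal slope,
the Euler characteristic $\chi(C'',C')$ of their Hom-complex is at most
$1-g$ unless the complex is generically exact
\cite[Proposition~4.5]{AGS}. In \cite{AGS} the Hitchin--Kobayashi
correspondence provides solutions of the vortex equations on both chains,
and a curvature computation bounds the slopes of the cohomology sheaves of
the complex. Gothen and Nozad \cite{GN} simplified this by deducing the
slope bounds from the semistability of an auxiliary quiver bundle, which
they in turn obtain from the Hitchin--Kobayashi correspondence. The later
irreducibility theorems of Heinloth \cite{H} and of Bradlow,
Garc\'{\i}a-Prada, Gothen and Heinloth \cite{BGGH}, and their applications
to Higgs bundles, take the estimate as an input. It is pointed out in
\cite[\S2.1]{BGGH} that no characteristic free proof of it had been found.

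In this paper we prove the birationality theorem without the slope bounds.
We need no metrics, and no theorem on the semistability of tensor products.
By Serre duality, the estimate reduces to the inequality $\chi(V)\leq 1-g$
for two bundles $V$ of local homomorphisms of chains. When the chains are
stable and $L$ is a line bundle of degree zero, Schur's lemma says that a
non-zero section of $V\otimes L$ is an isomorphism. Determinants then leave
only finitely many possibilities for $L$ and, up to scale, for the section.
For any non-zero vector bundle, such finiteness forces $\chi(V)\leq 1-g$.
To pass from the estimate to birationality, we count chains together with
one stable subchain. This count also works on the boundary of $R_{2g-2}$,
where the parameter relevant to Higgs bundles lies and extensions may be
obstructed.

Several of the ingredients are known. The plan of bounding flip loci by
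means of $\chi$ comes from \cite{BGG,AGS}, and it is carried out on stacks
in \cite{H}. The description of $\HH^2$ by a shifted chain, and the slope
argument that goes with it, are those of Garc\'{\i}a-Prada, Heinloth and
Schmitt \cite[\S4]{GHS}. The fact about vector bundles just mentioned is a
form of the existence theorem of Ghione \cite{Gh} and Lazarsfeld
\cite[\S2]{L}; see also Mukai and Sakai \cite{MS}. We include a direct
proof, which follows \cite{FL,L} in using the positivity of Picard bundles.
Reading the sign of an Euler characteristic from twists by $\Pic^0$ is
familiar from generic vanishing \cite{GL}. Our contribution is the
observation that these twists yield the whole estimate for chains, together
with the induction in Proposition~\ref{prop:count}.

\section{Definitions and basic facts}

We regard $X$ as a smooth projective curve, with canonical bundle $K$ and
Jacobian $J=\Pic^0(X)$.

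\subsection{Definitions}

Since we shall shift indices, we let a \emph{chain} be a sequence
$C=(E_i,\phi_i\colon E_i\to E_{i-1})_{i\in\Z}$ of vector bundles, almost
all zero, and homomorphisms. It is an \emph{$(n+1)$-chain} if $E_i=0$ for
$i\notin\{0,\dots,n\}$. Its \emph{type} is $t=(r_i,d_i)_i$, where
$r_i=\rk E_i$ and $d_i=\deg E_i$. Its \emph{rank} is $r=\sum r_i$, and we
put $d=\sum d_i$. Let
\[
R_{2g-2}=\{\alpha\in\R^{n+1}\mid
\alpha_i-\alpha_{i-1}\geq 2g-2,\ i=1,\dots,n\}.
\]
We extend every $\alpha=(\alpha_0,\dots,\alpha_n)$ to all integer indices
by setting the remaining differences $\alpha_i-\alpha_{i-1}$ equal to
$2g-2$. The \emph{$\alpha$-slope} of a non-zero chain is
\[
\mu_\alpha(C)=\mu_\alpha(t)=\frac1r\sum_i(d_i+\alpha_ir_i).
\]
A \emph{subchain} consists of subsheaves of the $E_i$ compatible with the
$\phi_i$. The chain $C\neq0$ is \emph{$\alpha$-semistable} if
$\mu_\alpha(C')\leq\mu_\alpha(C)$ for all subchains $0\neq C'\subsetneq C$,
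and \emph{$\alpha$-stable} if these inequalities are strict.

In a semistable chain, a proper subchain of the same slope is saturated,
since its saturation would otherwise destabilize. Both it and the quotient
are then semistable of that slope. By induction on the rank, a semistable
chain has a \emph{Jordan--H\"older filtration}, whose successive quotients
are stable of the same slope.

\subsection{Moduli spaces}\label{sub:moduli}

Chains of type $t$ form an algebraic stack, locally of finite type
\cite[\S4.1]{GHS}. The stable and the semistable ones form open substacks
$\fM^s_\alpha(t)\subset\fM_\alpha(t)$ of finite type. There is a surjective
morphism from $\fM_\alpha(t)$ to the projective moduli scheme
$\cM_\alpha(t)$ of \cite{Sch}, which makes $\fM^s_\alpha(t)$ a
$\mathbb G_m$-gerbe over an open subscheme $\cM^s_\alpha(t)$. Thus open
subsets, codimensions and smoothness for $\cM^s_\alpha(t)$ can be read off
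from the stack. The empty stack has dimension $-\infty$. We do not assume
irreducibility, and call two schemes \emph{birationally equivalent} if they
have isomorphic dense open subschemes.

\subsection{Walls}

Let $t$ be a type of $(n+1)$-chains. A \emph{wall} is a hyperplane in
$\R^{n+1}$ given by an equation $\mu_\alpha(t')=\mu_\alpha(t)$, where
$t=t'+t''$ is a sum of two non-zero types.

\begin{lemma}\label{lem:near}
Every $\alpha\in\R^{n+1}$ has a neighbourhood $U_\alpha$ such that
\[
\fM^s_\alpha(t)\subset\fM^s_\beta(t)\subset\fM_\beta(t)\subset
\fM_\alpha(t)\qquad\text{for all }\beta\in U_\alpha .
\]
\end{lemma}

\begin{proof}
For subchains $C'$ of chains of type $t$, the ranks are bounded and the
degrees are integers. Hence the non-zero values of
$|\mu_\alpha(C')-\mu_\alpha(t)|$ have a lower bound $\delta>0$. If
$|\beta_i-\alpha_i|<\delta/2$ for all $i$, every slope moves by less than
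$\delta/2$. A strict inequality between $\mu_\alpha(C')$ and
$\mu_\alpha(t)$, in either direction, therefore persists for $\beta$.
\end{proof}

\section{Extensions and deformations of chains}

\subsection{Hypercohomology and duality}

To chains $C'=(E'_i,\phi'_i)$ and $C''=(E''_i,\phi''_i)$ one attaches the
complex of vector bundles
\begin{equation}\label{eq:complex}
F^\bullet(C'',C')\colon\quad
F^0=\bigoplus_i\cHom(E''_i,E'_i)\stackrel{b}{\lra}
F^1=\bigoplus_i\cHom(E''_i,E'_{i-1}),
\end{equation}
where $b(\psi)_i=\psi_{i-1}\phi''_i-\phi'_i\psi_i$. The kernel of $b$ is a
vector bundle, denoted $\cHom(C'',C')$, whose sections are the
homomorphisms of chains. Write $h^j(C'',C')$ for the dimension of the
hypercohomology group $\HH^j$ of \eqref{eq:complex}. Then
$\HH^0=\Hom(C'',C')$, and $\HH^1=\Ext^1(C'',C')$ by
\cite[Theorems~4.1 and~5.1]{GK}. By Riemann--Roch,
\[
\chi(C'',C'):=h^0-h^1+h^2=\chi(F^0)-\chi(F^1)
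\]
is a biadditive function $\chi(t'',t')$ of the types.

For a line bundle $L$, put $C\otimes L=(E_i\otimes L,\phi_i\otimes 1)$.
The \emph{shift} $TC$ is the chain with $i$-th bundle
$E_{i-1}\otimes K^{-1}$ and $i$-th map $\phi_{i-1}\otimes1$. The functor
$T$ is an equivalence, and we write $Tt$ for the type of $TC$.

\begin{proposition}\label{prop:dual}
Let $\ell$ be the length of the torsion of $\coker b$. Then
\begin{align}
h^2(C'',C')&=\dim\Hom(TC',C''),\label{eq:h2}\\
\chi(C'',C')&=\chi\bigl(\cHom(C'',C')\bigr)
+\chi\bigl(\cHom(TC',C'')\bigr)-\ell.\label{eq:chi}
\end{align}
The two bundles in \eqref{eq:chi} are both zero if and only if $b$ is
generically an isomorphism.
\end{proposition}

\begin{proof}
Through the trace pairing, a local section of $(F^1)^\vee\otimes K$ is a
family of maps $\xi_i\colon E'_{i-1}\otimes K^{-1}\to E''_i$. We have
\[
\sum_i\tr\bigl(\xi_i\,b(\psi)_i\bigr)=
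\sum_i\tr\bigl((\phi''_i\xi_i-\xi_{i-1}\phi'_{i-1})\psi_{i-1}\bigr).
\]
So $\xi$ annihilates the image of $b$ exactly when it is a homomorphism
$TC'\to C''$. That is,
\[
(\coker b)^\vee\otimes K\cong\cHom(TC',C'').
\]
This gives the last assertion. Since $\HH^2=H^1(\coker b)$ and
$\chi(C'',C')=\chi(\ker b)-\chi(\coker b)$, the two formulae follow from
Serre duality.
\end{proof}

\subsection{Schur's lemma}

\begin{lemma}\label{lem:schur}
Let $\alpha\in R_{2g-2}$. Let $A$ be an $\alpha$-stable chain and $B$ an
$\alpha$-semistable chain, both of slope $\mu$, and let $S$ be either $A$
or $TA$. Then any non-zero homomorphism $f\colon S\to B$ is an isomorphism
onto an $\alpha$-stable subchain of slope $\mu$. In particular, $f$ is an
isomorphism if $B$ is $\alpha$-stable.
\end{lemma}

\begin{proof}
The shift replaces $d_i+\alpha_ir_i$ by $d_i+(\alpha_{i+1}-2g+2)r_i$, so it
never lowers the $\alpha$-slope. Hence in both cases
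$\mu_\alpha(S)\geq\mu$, and every non-zero, proper, locally free quotient
of $S$ has slope greater than $\mu$. The image of $f$ has slope at most
$\mu$, being a subchain of $B$. Therefore $f$ is injective and
$\mu_\alpha(S)=\mu$. The inequality for quotients now says that $S$ is
stable.
\end{proof}

\subsection{Deformation theory}

The following facts are standard; compare \cite[Theorem~3.8]{AGS}.

\begin{proposition}\label{prop:def}
{\rm i)} Every irreducible component of $\fM_\alpha(t)$ has dimension at
least $-\chi(t,t)$.

{\rm ii)} If $\alpha\in R_{2g-2}$, then $\fM^s_\alpha(t)$ is smooth of
dimension $-\chi(t,t)$ at each of its points.
\end{proposition}

\begin{proof}
i) The tuples $(E_i)$ underlying the chains in $\fM_\alpha(t)$ lie in an
open substack $\fB$ of finite type of a product of stacks of vector
bundles. With $F^j$ the terms of $F^\bullet(C,C)$, the stack $\fB$ is
smooth of dimension $-\chi(F^0)$. For a large effective divisor $D$, the
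spaces $H^0(F^1(D))$ and $H^0(F^1(D)|_D)$ form vector bundles $W^0$ and
$W^1$ on $\fB$, with $\rk W^0-\rk W^1=\chi(F^1)$. The stack of chains over
$\fB$ is the kernel of the restriction map $W^0\to W^1$. It is thus locally
defined by $\rk W^1$ equations in a smooth stack of dimension
$\rk W^0-\chi(F^0)$.

ii) A stable chain $C$ is not isomorphic to $TC$, since their last non-zero
bundles have different indices. So $h^2(C,C)=0$ by \eqref{eq:h2} and
Lemma~\ref{lem:schur}. The tangent space at $C$ is $\Ext^1(C,C)$, and the
automorphism group has dimension $h^0(C,C)$. The dimension of the stack at
$C$ is therefore at most $h^1-h^0=-\chi(t,t)$, and equality implies
smoothness. Equality holds by i).
\end{proof}

\section{Wall-crossing}

\subsection{Bounds for $\chi$}

For a vector bundle $V$ on $X$, let $Q(V)$ be the set of pairs $(L,[s])$,
where $L\in J$ and $[s]$ is a line in $H^0(V\otimes L)$.

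\begin{lemma}[cf.\ \cite{Gh,L,MS}]\label{lem:jac}
If $V\neq0$ and $Q(V)$ is finite, then $\chi(V)\leq 1-g$.
\end{lemma}

\begin{proof}
Fix $p\in X$ and a Poincar\'e bundle $\cP$ on $X\times J$ which is trivial
on $\{p\}\times J$. Take $m\gg0$, put $N=m\rk V$, and choose sheaves
\[
V(mp)=V_0\supset V_1\supset\dots\supset V_N=V,
\qquad V_j/V_{j+1}\cong\OO_p .
\]
The spaces $H^0(V_0\otimes L)$ are the fibres of the direct image of
$V_0\otimes\cP$ on $J$, a vector bundle of rank $\chi(V)+N>0$. Its
projective bundle of lines is $Q(V_0)$, so
\[
\dim Q(V_0)=g-1+\chi(V)+N .
\]
On $X\times Q(V_0)$ there is a tautological section $s$ of
$V_0\otimes\cP\otimes\OO(1)$. Over $Q(V_j)$ it takes values in $V_j$, and
its image in $V_j/V_{j+1}$ is a section of $\OO(1)$, because $\cP$ is
trivial along $p$. Thus, inductively, $Q(V_{j+1})$ is the zero locus of a
section of $\OO(1)$ on the projective scheme $Q(V_j)$.

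We claim that $\OO(1)$ is non-trivial on every integral projective curve
$Y\subset Q(V_0)$. Otherwise $s$ gives a non-zero section of
$V_0\otimes\cP$ on $X\times Y$, so $\cP|_{\{x\}\times Y}$ has a non-zero
section for general $x\in X$. This line bundle has degree zero, as it does
for $x=p$, and is therefore trivial. By the seesaw theorem \cite[\S5]{Mu},
$\cP|_{X\times Y}$ is pulled back from $X$. Hence $Y$ lies in a fibre of
$Q(V_0)\to J$. But $\OO(1)$ is ample on the fibres, a contradiction.

Consequently, on a closed subvariety of dimension $e\geq1$, a section of
$\OO(1)$ has a non-empty zero locus, of dimension at least $e-1$. If
$\chi(V)\geq2-g$, then $\dim Q(V_0)\geq N+1$. After $N$ steps we obtain
$\dim Q(V)\geq1$, contrary to the hypothesis.
\end{proof}

\begin{theorem}\label{thm:chi}
Let $\alpha\in R_{2g-2}$, and let $C'$ and $C''$ be $\alpha$-semistable
chains of the same slope. Then $\chi(C'',C')\leq0$, with equality if and
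only if the map $b$ of \eqref{eq:complex} is an isomorphism. If $b$ is not
generically an isomorphism, then
\[
\chi(C'',C')\leq1-g .
\]
\end{theorem}

\begin{proof}
Suppose first that both chains are stable. Let $(S,B)$ be either $(C'',C')$
or $(TC',C'')$, and put $V=\cHom(S,B)$. For $L\in J$ we have
\[
H^0(V\otimes L)=\Hom(S,B\otimes L),
\]
and $B\otimes L$ is stable of the same slope as $B$. By
Lemma~\ref{lem:schur}, every non-zero element of this space is an
isomorphism. So the space has dimension at most one, since a pencil of
square matrices always has a singular member. If it is non-zero, then
\[
\textstyle L^{\otimes\rk B}\cong
\det\bigl(\bigoplus_iS_i\bigr)\otimes\det\bigl(\bigoplus_iB_i\bigr)^{-1},
\]
where $S_i$ and $B_i$ are the bundles of $S$ and $B$. This holds for only
finitely many $L$, so $Q(V)$ is finite. By Lemma~\ref{lem:jac}, either
$V=0$ or $\chi(V)\leq1-g$. All the assertions now follow from
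Proposition~\ref{prop:dual}.

In general, Jordan--H\"older filtrations of $C'$ and $C''$ induce a finite
filtration of $F^\bullet(C'',C')$ by subcomplexes. Its successive quotients
are the complexes $F^\bullet(G'',G')$ of the stable factors, and
$\chi(C'',C')$ is the sum of the non-positive numbers $\chi(G'',G')$. If
$F^\bullet(C'',C')$ is not exact, or not generically exact, the same is
true of one of these quotients. So the stable case gives the result.
\end{proof}

\subsection{Flip loci}

Fix $\alpha\in R_{2g-2}$. By Lemma~\ref{lem:near}, a chain whose stability
changes near $\alpha$ is strictly $\alpha$-semistable, so it has a proper
$\alpha$-stable subchain of the same slope.

Let $t=t'+t''$, with $t'\neq0$ and $\mu_\alpha(t')=\mu_\alpha(t)$; we allow
$t''=0$. Denote by $\fE(t',t'')$ the stack of exact sequences of chains
\[
0\lra C'\lra C\lra C''\lra0,\qquad
C'\in\fM^s_\alpha(t'),\quad C\in\fM_\alpha(t).
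\]
The forgetful morphism $\fE(t',t'')\to\fM_\alpha(t)$ is representable and
of finite type, by the theory of Quot schemes. Its image is therefore
constructible, of dimension at most $\dim\fE(t',t'')$. For a given $t$ only
finitely many of these stacks are non-empty. Indeed, the $d'_i$ are bounded
above because $\fM_\alpha(t)$ is of finite type, and their sum is
determined by the $r'_i$.

\begin{proposition}\label{prop:count}
With this notation,

{\rm i)} $\dim\fE(t',t'')\leq-\chi(t,t)+\chi(t',t'')$;

{\rm ii)} both $\fE(t',t'')$ and $\fM_\alpha(t)$ have dimension at most
$-\chi(t,t)$.
\end{proposition}

\begin{proof}
If $\fE(t',t'')$ is non-empty, then $\chi(t',t'')\leq0$ by
Theorem~\ref{thm:chi}. Moreover, the images of these stacks cover
$\fM_\alpha(t)$. So i), for all decompositions of a given $t$, implies ii)
for that $t$.

We prove i) by induction on the rank of $t$. For $t''=0$ it follows from
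Proposition~\ref{prop:def}, ii). For $t''\neq0$, consider the morphism
\[
\fE(t',t'')\lra\fM^s_\alpha(t')\times\fM_\alpha(t'').
\]
Its fibre over $(C',C'')$ is the stack $[\Ext^1(C'',C')/\Hom(C'',C')]$, of
dimension $h^2(C'',C')-\chi(t'',t')$. Let $\fZ_h$ be the locally closed
substack of the target on which $h^2(C'',C')=h$. Since
\[
\chi(t,t)=\chi(t',t')+\chi(t'',t'')+\chi(t'',t')+\chi(t',t''),
\]
it suffices to show that
\begin{equation}\label{eq:jump}
\dim\fZ_h+h\leq-\chi(t',t')-\chi(t'',t'')
\end{equation}
whenever $\fZ_h$ is non-empty. For $h=0$, this follows from ii) for $t'$
and $t''$.

Let $h>0$. By \eqref{eq:h2}, the triples $(C',C'',\xi)$ with
$(C',C'')\in\fZ_h$ and $0\neq\xi\in\Hom(TC',C'')$ form a stack of dimension
$\dim\fZ_h+h$. By Lemma~\ref{lem:schur}, each triple gives a sequence
\[
0\lra TC'\stackrel{\xi}{\lra}C''\lra\coker\xi\lra0
\]
belonging to $\fE(Tt',t''-Tt')$. As $T$ is an equivalence, this sequence
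determines the triple and has the same automorphisms. Hence, by ii) for
$t''$,
\[
\dim\fZ_h+h\leq\dim\fE(Tt',t''-Tt')\leq-\chi(t'',t'').
\]
Since $\chi(t',t')\leq0$ by Theorem~\ref{thm:chi}, we obtain
\eqref{eq:jump}.
\end{proof}

\begin{remark}
For $(n+1)$-chains, the case $h>0$ occurs only on the boundary of
$R_{2g-2}$. It does occur there: take $\alpha_1-\alpha_0=2g-2$, let $C'$ be
a line bundle placed at index $0$, and let $C''=TC'$. Accounting for a jump
in fibre dimension by a choice of homomorphism is a device also used for
moment maps of quivers; see \cite{CB}.
\end{remark}

\subsection{Birationality of moduli spaces}

From now on $t$ is a non-zero type of $(n+1)$-chains. Formula
\eqref{eq:complex} also defines a linear map $b$ for two chains of vector
spaces, such as the fibres of two chains at a point of $X$.

\begin{definition}[{\cite[Definition~4.6]{AGS}}]\label{def:region}
A parameter $\alpha\in\R^{n+1}$ belongs to $\wt R(t)$ if the following
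holds. For every ordered pair $(t',t'')$ of non-zero types with $t'+t''=t$
and $\mu_\alpha(t')=\mu_\alpha(t'')$, there are no chains of vector spaces
of dimensions $(r'_i)$ and $(r''_i)$ for which $b$ is an isomorphism.
\end{definition}

\begin{proposition}\label{prop:codim}
Let $\alpha\in\wt R(t)\cap R_{2g-2}$. Then the strictly semistable locus
has codimension at least $g-1$ in every irreducible component of
$\fM_\alpha(t)$.
\end{proposition}

\begin{proof}
This locus is the union of the images of the stacks $\fE(t',t'')$ with
$t''\neq0$. Given a sequence in one of them, the differential of
$F^\bullet(C',C'')$ is not an isomorphism at any point of $X$, because
$\alpha\in\wt R(t)$. So $\chi(t',t'')\leq1-g$ by Theorem~\ref{thm:chi}. By
Proposition~\ref{prop:count}, i), the locus has dimension at most
$-\chi(t,t)-(g-1)$. Now apply Proposition~\ref{prop:def}, i).
\end{proof}

\begin{theorem}\label{thm:main}
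Let $\alpha\in\wt R(t)\cap R_{2g-2}$, and let $U_\alpha\subset\R^{n+1}$ be
the neighbourhood of Lemma~\ref{lem:near}.

{\rm i)} For every $\beta\in U_\alpha$, the scheme $\cM^s_\alpha(t)$ is a
smooth dense open subscheme of both $\cM^s_\beta(t)$ and $\cM_\beta(t)$.
The flip locus $\cM^s_\beta(t)\setminus\cM^s_\alpha(t)$ has codimension at
least $g-1$ in $\cM^s_\beta(t)$.

{\rm ii)} Suppose that $\alpha$ lies on a wall, and let
$\alpha^\pm=\alpha\pm\epsilon\in U_\alpha$ lie on its two sides. Then
$\cM^s_{\alpha^+}(t)$ and $\cM^s_{\alpha^-}(t)$ are birationally
equivalent, and so are $\cM_{\alpha^+}(t)$ and $\cM_{\alpha^-}(t)$. If
$\gcd(r_1,\dots,r_n,d)=1$ and $\alpha^\pm$ lie on no wall, then moreover
$\cM^s_{\alpha^\pm}(t)=\cM_{\alpha^\pm}(t)$.
\end{theorem}

\begin{proof}
i) By Proposition~\ref{prop:codim}, the complement of $\fM^s_\alpha(t)$ has
codimension at least $g-1\geq1$ in every open substack of $\fM_\alpha(t)$.
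By Lemma~\ref{lem:near}, $\fM^s_\beta(t)$ and $\fM_\beta(t)$ are such open
substacks, and they contain $\fM^s_\alpha(t)$. The latter is smooth by
Proposition~\ref{prop:def}, ii). These statements pass to the moduli
schemes by \S\ref{sub:moduli}; for density in $\cM_\beta(t)$ we use that
$\fM_\beta(t)\to\cM_\beta(t)$ is surjective.

ii) By i), all four schemes contain $\cM^s_\alpha(t)$ as a dense open
subscheme. For the last assertion, let $\beta$ lie on no wall, and suppose
that a $\beta$-semistable chain of type $t$ has a proper subchain of the
same slope, of type $t'$. The equation $\mu_\beta(t')=\mu_\beta(t)$ must
then hold identically in $\beta$. Thus $r'_i=(r'/r)r_i$ and $d'=(r'/r)d$,
with $0<r'/r<1$. The denominator of $r'/r$ in lowest terms is greater than
one and divides $d$ and all the $r_i$, contrary to the hypothesis.
\end{proof}

\subsection{Concluding remarks}

i) Theorem~\ref{thm:main} contains \cite[Theorem~4.20]{AGS}. The point
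$\alpha$ may lie on several walls or on the boundary of $R_{2g-2}$, and
$\beta$ may lie outside $R_{2g-2}$. No coprimality is needed for the
birational equivalence of the projective moduli schemes. By part i), the
birational type is locally constant on $\wt R(t)\cap R_{2g-2}$, and hence
constant on each connected component.

ii) The proof of Theorem~\ref{thm:chi} uses only
Proposition~\ref{prop:dual} and Lemmas~\ref{lem:schur} and~\ref{lem:jac}.
These hold, with the same proofs, for a smooth projective curve of genus
$g\geq2$ over any algebraically closed field. For such curves this supplies
the characteristic free proof of \cite[Proposition~4.5]{AGS} whose absence
was noted in \cite{BGGH}. The slope inequalities of
\cite[Proposition~4.4]{AGS} are neither used nor reproved here.

\end{document}
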